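\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\L{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\sq}{\square}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\Pin}{\mathrm{Pin}(2)}

\begin{document}

\title[Links with three or more components and the $d$-invariant]{Surgery on links with three or more components and the Heegaard Floer $d$-invariant}
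\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in terms of the $H$-function, the $d$-invariants of every rational homology sphere obtained by integral surgery on a three-component L--space link. The linking numbers are arbitrary. The answer is the natural extension of the two-component formula of Gorsky, Liu and Moore, corrected by $\pm2$ in two explicit cases. One correction is governed by the triple linking number, and the other by a parity which we determine using $\Pin$-equivariant Floer theory.

For any number of components, we bound the correction in terms of the signature of the framing matrix and give conditions under which it vanishes. We also prove the formula for positive surgeries on all Brunnian links, with no L--space hypothesis, and show that it fails for general two-component links.
\end{abstract}

\maketitle

\section{Introduction}
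\label{sec:intro}

The $d$-invariant of Ozsv\'ath and Szab\'o \cite{OS:Absolutely} assigns a rational number $d(Y,\mft)$ to a rational homology sphere $Y$ with a $\spinc$-structure $\mft$. Many of its applications to Dehn surgery and concordance rest on a formula of Ni and Wu \cite{NiWu}, which expresses the $d$-invariants of surgeries on a knot through a single integer-valued function. The analogue of this function for links is the $H$-function \cite{GN,BG}. It is most accessible for \emph{L--space links}, the links whose large positive surgeries are L--spaces, since it is then determined by Alexander polynomials.

Gorsky, Liu and Moore \cite[Theorem 1.1]{GLM} extended the Ni--Wu formula to integral surgeries on two-component L--space links of linking number zero. Li \cite{Li} has treated two-component L--space links with arbitrary linking number, and Chen, Zemke and Zhou \cite{CZZ} have determined the full surgery modules of such links. For negative definite plumbings, see \cite{Khan}.

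With two components, the higher differentials in the link surgery formula of \cite{MO} vanish for parity reasons. With three components they do not. They detect the triple cup product \cite{Lidman} and affect $d$-invariants \cite{GLLM}. Moreover, the link Floer complex of the Borromean rings is not formal \cite{HSZ}. In this article we determine the effect of the higher differentials on $d$-invariants completely for three components, and we estimate it in general.

Let $\L=L_1\cup\dots\cup L_n\subset S^3$ be an oriented link. Let $\Lambda$ be a nonsingular framing matrix, with surgery coefficients $p_1,\dots,p_n$ on the diagonal, and with $b^+$ positive and $b^-$ negative eigenvalues. We regard a $\spinc$-structure $\mft$ on $S^3_\Lambda(\L)$ as a class of characteristic vectors $K$ modulo $2\Lambda\Z^n$, and write $K^2=K^T\Lambda^{-1}K$. Ignoring the higher differentials leads to a number $d_H=d_H(\L,\Lambda,\mft)$, which depends only on $\Lambda$, $\mft$ and the $H$-function (Definition \ref{def:dH}). For definite framings,
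\begin{equation}
\label{eq:definite}
d_H=\begin{cases}
\displaystyle\max_{K\in\mft}\ \frac{K^2+n}{4}&\text{if $\Lambda$ is negative definite,}\\[8pt]
\displaystyle\min_{K\in\mft}\left(\frac{K^2-n}{4}-2H_\L\Big(\frac{K+\Lambda\bm 1}{2}\Big)\right)&\text{if $\Lambda$ is positive definite,}
\end{cases}
\end{equation}
where $\bm 1=(1,\dots,1)$.

If all linking numbers vanish, label $\mft$ by $\bm i=(i_1,\dots,i_n)$, where $0\le i_j<|p_j|$ and $(2i_j-p_j)_j\in\mft$. Let $\L_+$ and $\L_-$ be the sublinks with positive and negative coefficients, and put $\phi(p,i)=d(L(p,1),i)$. Then
\begin{equation}
\label{eq:split}
d_H=\sum_{j=1}^n\phi(p_j,i_j)-2\max\big\{h_{\L_+}(\bm s): s_j\in\{i_j,\,i_j-p_j\}\text{ for all }L_j\subset\L_+\big\},
\end{equation}
where $h$ is the $H$-function minus that of the unlink. In this notation, \cite[Theorem 1.1]{GLM} says that $d=d_H$ for two-component L--space links of linking number zero. Our first result settles the case of three components.

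\begin{theorem}
\label{thm:three}
Let $\L$ be a three-component L--space link with arbitrary linking numbers, and let $\Lambda$ be nonsingular. Then $d(S^3_\Lambda(\L),\mft)=d_H$, except in the following two cases.

(a) If $\Lambda$ is negative definite, $\L$ is Brunnian with odd triple linking number $\mu_{123}$, and $\bm i=\bm 0$, then $d(S^3_\Lambda(\L),\mft)=d_H+2$.

(b) If $\Lambda$ is positive definite, and there are $K\in\mft$ and an odd integer $m$ such that
\[
d_H=\frac{K^2-3}{4}-2m\qquad\text{and}\qquad H_{L_j}\Big(\frac{p_j+K_j}{2}\Big)=H_{L_j}\Big(\frac{p_j-K_j}{2}\Big)=m\quad(j=1,2,3),
\]
then $d(S^3_\Lambda(\L),\mft)=d_H-2$.
\end{theorem}

Here \emph{Brunnian} means that all proper sublinks are unlinks. For a three-component Brunnian L--space link one has $\mu_{123}^2=\sum_{\bm s}h(\bm s)$ by \cite{GLLM}. Thus all the $d$-invariants in Theorem \ref{thm:three} are determined by the $H$-function. The inequality $d\ge2$ for $(-1,-1,-1)$-surgery in case (a) also follows from \cite{GLLM}. Case (b) forces $0<p_j\le 2g(L_j)-2$ for all $j$, so it cannot occur if some component is unknotted. When the linking numbers vanish, it takes the following form.

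\begin{corollary}
\label{cor:split}
Let $\L$ be a three-component L--space link with vanishing linking numbers, let $p_1,p_2,p_3>0$, and let $m$ be the maximum in \eqref{eq:split}. Then
\[
d(S^3_{\Lambda}(\L),\bm i)=\sum_{j=1}^3\phi(p_j,i_j)-2m-2\epsilon,
\]
where $\epsilon=1$ if $m$ is odd and $h_{L_j}(i_j)=h_{L_j}(p_j-i_j)=m$ for all $j$, and $\epsilon=0$ otherwise.
\end{corollary}

For any number of components, the difference $d-d_H$ is bounded independently of the link. Put $e(b)=\max\{0,\lfloor (b-1)/2\rfloor\}$.

\begin{theorem}
\label{thm:bound}
For every L--space link $\L$ and every nonsingular framing $\Lambda$,
\[
d_H-2e(b^+)\le d(S^3_\Lambda(\L),\mft)\le d_H+2e(b^-).
\]
In particular, $d(S^3_\Lambda(\L),\mft)=d_H$ whenever $b^+\le2$ and $b^-\le 2$.
\end{theorem}

Even triple linking numbers give exact formulas with no restriction on the number of components.

\begin{theorem}
\label{thm:even}
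Let $\L$ be an L--space link with vanishing linking numbers, and let all $p_j\ne0$.

(a) If all triple linking numbers of $\L_-$ are even, then $d(S^3_\Lambda(\L),\bm i)\le d_H$.

(b) If all triple linking numbers of $\L_+$ are even, and $i_j=0$ for all $L_j\subset \L_+$, then $d(S^3_\Lambda(\L),\bm i)\ge d_H$.

In particular, if all triple linking numbers of $\L$ are even, then \eqref{eq:split} computes the $d$-invariants of all negative surgeries and of all $(\pm1,\dots,\pm1)$-surgeries on $\L$.
\end{theorem}

For positive surgeries, the L--space hypothesis is needed only for proper sublinks.

\begin{theorem}
\label{thm:beyond}
Let $\L$ be an $n$-component link all of whose proper sublinks are L--space links, and let $\Lambda$ be positive definite. Then
\[
d_H-2e(n)\le d(S^3_\Lambda(\L),\mft)\le d_H .
\]
Moreover, $d(S^3_\Lambda(\L),\mft)=d_H$ if $n=2$ or if $\L$ is Brunnian.
\end{theorem}

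So \cite[Theorem 1.1(b)]{GLM} holds for every link of linking number zero whose two components are L--space knots, for instance unknots. Example \ref{ex:fail} shows that it is false for general two-component links.

The main difficulty lies in Theorem \ref{thm:three}(b), where the relevant higher differential is counted over only part of the surgery complex. We realize that part as the entire Floer complex of another spin three-manifold, and then read off the differential from the Rokhlin invariant. The idea of using $\Pin$-symmetry to restrict the module $HF^-$ is due to Hanselman, Kutluhan and Lidman \cite{HKL}. The description of the surgery complex by cells follows \cite{GLM} and N\'emethi's lattice homology \cite{Nemethi}.

\begin{remark}
\label{rem:open}
We do not prove that the $H$-function determines the $d$-invariants of all surgeries on L--space links with $n\ge4$ components. The upper bound in Theorem \ref{thm:bound} has the right order of growth and is attained for $n=3,4,6$ (Example \ref{ex:borromean}), but we do not know the optimal constants in general. We also do not know whether Theorem \ref{thm:three}(b) occurs for some link in $S^3$. Rational surgery coefficients are not treated.
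\end{remark}

\medskip
{\bf Organization of the paper.} Section \ref{sec:background} collects the results that we quote. In section \ref{sec:surgery} we describe the surgery complex in terms of cells. In section \ref{sec:d} we define $d_H$ and prove Theorem \ref{thm:bound}. Section \ref{sec:three} contains the proof of Theorem \ref{thm:three}. Theorems \ref{thm:even} and \ref{thm:beyond} are proved in sections \ref{sec:even} and \ref{sec:beyond}.

\medskip
{\bf Conventions.} Floer homology and cellular chains have coefficients in $\F=\Z/2\Z$. The generator of $HF^-(S^3)$ has degree $0$, and $d(Y,\mft)$ is the top degree of a non-torsion class in $HF^-(Y,\mft)$. The lens space $L(p,1)$ is $p$-surgery on the unknot. We write $\bm e_j$ for the standard basis of $\Z^n$, and $\L_I$ for the sublink indexed by $I\subset\{1,\dots,n\}$.

\section{Background}
\label{sec:background}

\subsection{The $H$-function and L--space links}

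Let $\bm s$ be a vector with $s_j\in\Z+\frac12 lk(L_j,\L\setminus L_j)$. The link Floer filtration defines a subcomplex $\A^-(\L,\bm s)$ of a multi-pointed complex $CF^-(S^3)$. It is free over a polynomial ring with one variable $U_j$ for each component, and all these variables act on homology in the same way. We set $U=U_1$. The homology has rank one over $\F[U]$, and $-2H_\L(\bm s)$ is the top degree of a non-torsion class.

We use the following facts from \cite{BG,LiuY}; see also \cite[Section 2.3]{GLM}. The function $H$ is nonnegative, and
\begin{equation}
\label{eq:H}
H(\bm s-\bm e_j)-H(\bm s)\in\{0,1\},\qquad H(-\bm s)=H(\bm s)+\textstyle\sum_j s_j .
\end{equation}
If the linking numbers vanish, we put $h(\bm s)=H(\bm s)-\sum_j\max(0,-s_j)$. This function is nonnegative, satisfies $h(-\bm s)=h(\bm s)$, and does not decrease when a coordinate moves towards zero.

A link is an L--space link exactly when $H_*(\A^-(\L,\bm s))\cong\F[U]$ for all $\bm s$, and sublinks of L--space links are L--space links \cite{LiuY}. A two-component L--space link of linking number zero with $h(0,0)=0$ is the unlink \cite{LiuB}, \cite[Section 2.3]{GLM}.

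\subsection{Triple linking numbers}

If the linking numbers of $\L$ vanish, then the triple cup product of $S^3_{0,\dots,0}(\L)$ is given by the Milnor invariants $\mu_{ijk}$ \cite{Turaev}. Lidman's computation of $HF^\infty$ therefore gives the following.

\begin{theorem}\cite{Lidman}
\label{thm:lidman}
Let $\L$ be an $n$-component link with vanishing linking numbers. In the torsion $\spinc$-structure, $HF^\infty(S^3_{0,\dots,0}(\L))$ has rank $2^n$ if and only if all $\mu_{ijk}$ are even.
\end{theorem}

\subsection{$\Pin$-symmetry}

We need Manolescu's Floer spectrum of $-Y$ \cite{Manolescu}, together with the absolutely graded isomorphisms between its Borel homology, monopole Floer homology \cite{LM} and Heegaard Floer homology \cite{KLT}. See \cite[Remark 2.4]{GLM} for references concerning the gradings.

\begin{theorem}
\label{thm:swf}
Let $(Y,\mfs)$ be a spin rational homology sphere bounding a spin four-manifold $W$. There are a finite pointed $\Pin$-complex $X$, whose $S^1$-fixed set is a sphere $S^a$, and a number $c\in\mathbb Q$ such that
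\[
\widetilde H^q_{S^1}(X;\F)\cong HF^-_{c-q}(Y,\mfs)\quad\text{as $\F[U]$-modules},\qquad c-a\equiv-\sigma(W)/4\pmod 4 .
\]
\end{theorem}

The congruence says that the reducible solution lies in a degree determined by the Rokhlin invariant. Its sign can be checked on $L(2,1)$, where $\sigma(W)=1$ and $d=-1/4$.

\section{Surgery formula and cells}
\label{sec:surgery}

\subsection{The surgery complex}

Let $\Lambda$ be a framing matrix for $\L$, possibly singular, and let $K$ be a characteristic vector. Given a constant $c$, define
\[
v(\bm k)=c+K\cdot\bm k+\bm k^T\Lambda\bm k\qquad(\bm k\in\Z^n).
\]
All values of $v$ are congruent modulo $2$. Subdivide $\R^n$ into unit cubes. To the cell $\sq=\bm k+[0,1]^I$ with center $\bm x$ we attach the complex
\begin{equation}
\label{eq:cell}
\A_\sq=\A^-(\L_I,\bm s),\qquad s_j=\tfrac12K_j+(\Lambda\bm x)_j\quad(j\in I),
\end{equation}
with its Maslov grading raised by $v(\bm k)+|I|$.

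Let $\vec N$ be a sublink of $\L_I$ with an arbitrary orientation. Manolescu and Ozsv\'ath \cite{MO} define a map $\Phi^{\vec N}_{\bm s}\colon\A_\sq\to\A_{\sq'}$, which does not depend on the surgery coefficients. Here $\sq'$ is the face of $\sq$ given by $x_j=k_j$ for $+L_j\subset\vec N$ and $x_j=k_j+1$ for $-L_j\subset\vec N$. The sum of all these maps is a differential on
\[
\C(v)=\prod_\sq\A_\sq .
\]
Only homogeneous elements will matter, so we take products degree by degree. A set of cells closed under taking faces spans a subcomplex, and its complement spans a quotient complex.

The construction depends on Heegaard data, namely a link-minimal complete system of hyperboxes. Any choice may be used, and data for a link restrict to data for its sublinks.

\begin{theorem}[{\cite[Theorem 1.1]{MO}; see \cite[Section 10]{Zemke2} for the absolute grading}]
\label{thm:MO}
If $\Lambda$ is nonsingular, $K\in\mft$ and $c=\frac14(K^2-2n-3\sigma(\Lambda))$, then $H_*(\C(v))\cong HF^-(S^3_\Lambda(\L),\mft)$ as absolutely graded modules.

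If $\Lambda=0$ and $K=0$, then $\C(v)$ is $\Z^n$-periodic. Identifying translates of cells gives a complex $Z(\L)=\bigoplus_I\A^-(\L_I,\bm0)$, which computes $HF^-(S^3_{0,\dots,0}(\L))$ in the torsion $\spinc$-structure.
\end{theorem}

For nonsingular $\Lambda$ we use this value of $c$ unless stated otherwise. Replacing $K$ by $K+2\Lambda\bm k$ then moves the origin to the vertex $\bm k$. We need two properties of the maps.

\begin{itemize}
\item[(S1)] The map $\Phi^{\pm L_j}_{\bm s}$ is a quasi-isomorphism after inverting $U$. It is a quasi-isomorphism whenever $\pm s_j$ exceeds a constant depending only on $\L$ \cite[Lemma 10.1]{MO}.
\item[(S2)] The maps are linear in all the variables $U_j$. On $\A^-(\L_I,\bm s)\subset\A^-(\L_I,\bm s+\bm e_j)$, the map $\Phi^{\vec N}_{\bm s+\bm e_j}$ equals $U_j\Phi^{\vec N}_{\bm s}$ if $-L_j\subset\vec N$, and equals $\Phi^{\vec N}_{\bm s}$ otherwise.
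\end{itemize}

Property (S2) comes from the definition of $\Phi^{\vec N}$ as an inclusion map followed by a filtered destabilization map \cite{MO}. It is the equivariance underlying the module structure in \cite{Zemke1}, and it allows us to compare different framings.

\begin{lemma}
\label{lem:compare}
Let $v$ and $v'$ be as above, for two framings of $\L$. Suppose that $v'(\bm k)=v(\bm k)+2\sum_jc_j(k_j)$ for some functions $c_j\colon\Z\to\Z_{\ge0}$. Then multiplication by $\prod_jU_j^{c_j(k_j)}$ on each cell $\bm k+[0,1]^I$ is a degree-preserving chain map $\C(v)\to\C(v')$. On each cell it is a quasi-isomorphism after inverting $U$.
\end{lemma}

\begin{proof}
The two vectors \eqref{eq:cell} attached to a cell satisfy $s'_j=s_j+c_j(k_j+1)-c_j(k_j)$. Since $U_j$ lowers the $j$-th filtration by one and $c_j(k_j+1)\ge0$, the map takes $\A^-(\L_I,\bm s)$ into $\A^-(\L_I,\bm s')$. By (S2), commuting it past $\Phi^{\vec N}$ replaces the exponent $c_j(k_j)$ by $c_j(k_j+1)$ exactly when $-L_j\subset\vec N$. The resulting exponents are the ones assigned to the target face. The remaining claims are immediate.
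\end{proof}

\subsection{The cellular model}
\label{subsec:model}

For $\sq=\bm k+[0,1]^I$, with $\bm s$ as in \eqref{eq:cell}, define
\[
\deg\sq=v(\bm k)-2H_{\L_I}(\bm s).
\]
By (S1), each face of $\sq$ has degree at least $\deg\sq$. By \eqref{eq:H}, a cell with center $\bm x$ satisfies
\begin{equation}
\label{eq:growth}
\deg\sq=\bm x^T\Lambda\bm x+O(1+|\bm x|).
\end{equation}

Suppose now that $\L$ is an L--space link. Each $\A_\sq$ is a free graded complex over $\F[U]$ with free homology, so it deformation retracts onto its homology $\F[U]z_\sq$. We use the same retraction for equal complexes. The homological perturbation lemma then makes $\C(v)$ homotopy equivalent to $\prod_\sq\F[U]z_\sq$, where $z_\sq$ has degree $\deg\sq+\dim\sq$. The new differential and the homotopy equivalences carry each cell into its faces. Hence the construction is compatible with the subcomplexes and quotients described above.

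A homogeneous element of degree $\delta$ in this model is the same as a possibly infinite cellular chain $\zeta=\sum_r\zeta_r$, with $\zeta_r$ of dimension $r$, all of whose cells satisfy
\begin{equation}
\label{eq:support}
\deg\sq+\dim\sq\in\delta+2\Z_{\ge0}.
\end{equation}
Multiplication by $U$ lowers $\delta$ and does not change the chain. The differential has the form
\[
D=\partial+D_3+D_5+\cdots,
\]
where $D_r$ sends a cell to a sum of faces of codimension $r$. Indeed, the even terms vanish by parity, and $D_1$ is the cellular boundary $\partial$ by (S1).

Call a chain \emph{admissible} if $\deg$ is bounded below on its cells. A homogeneous cycle represents a torsion class exactly when it is $D$ of an admissible chain.

\section{The $d$-invariant of surgery}
\label{sec:d}

Throughout this section $\Lambda$ is nonsingular.

\subsection{The number $d_H$}

Choose an affine subspace $V_-\subset\R^n$ of dimension $b^-$ which is parallel to a negative definite subspace for $\Lambda$ and misses the $(b^+-1)$-skeleton. By \eqref{eq:growth}, only finitely many cells of an admissible chain meet $V_-$. So an admissible $b^+$-chain $\gamma$ has an intersection number $\gamma\cdot V_-\in\F$. This number vanishes on $\partial$ of any admissible chain.

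Call $\gamma$ \emph{essential} if it is admissible, $\partial\gamma=0$ and $\gamma\cdot V_-=1$. Essential cycles exist: take a positive definite subspace of dimension $b^+$, and push it into the $b^+$-skeleton by a homotopy that moves points a bounded distance. The result is admissible by \eqref{eq:growth}.

\begin{definition}
\label{def:dH}
We set
\[
d_H=b^++\max_{\gamma\text{ essential}}\ \min_{\sq\in\gamma}\ \deg\sq .
\]
\end{definition}

This extends the three cases of \cite[Theorem 4.4]{GLM}. For L--space links, independence of $V_-$ follows from Lemma \ref{lem:pi} below.

If $\Lambda$ is negative definite, an essential cycle is a sum of an odd number of vertices. If $\Lambda$ is positive definite, the only essential cycle is the sum $[\R^n]$ of all $n$-cells. This gives \eqref{eq:definite}.

To obtain \eqref{eq:split} we use a calculation from \cite[Section 4.2]{GLM}. Let $\sq=\bm k+[0,1]^I$ and $j\in I$. Suppose that $p_j>0$ and that $L_j$ has linking number zero with every other component of $\L_I$. By \eqref{eq:H},
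\begin{equation}
\label{eq:unimodal}
\deg(\sq+\bm e_j)-\deg\sq=2s_j+2H(\bm s)-2H(\bm s+p_j\bm e_j)\quad\text{is}\quad
\begin{cases}\ge0&\text{if }s_j\ge0,\\ \le0&\text{if }s_j\le-p_j.\end{cases}
\end{equation}

Now let all linking numbers vanish, and write $\R^n=\R^{b^+}\times\R^{b^-}$ and $v=v_++v_-$ accordingly. Let $\sq^*$ be a top-dimensional cell of minimal degree in the surgery complex of $\L_+$, and let $\bm k^*$ be a vertex maximizing $v_-$. Take $V_-=\{\text{center of }\sq^*\}\times\R^{b^-}$. Every essential cycle contains a cell $\sq^*\times\{\bm k\}$, so the cycle $[\R^{b^+}]\times\{\bm k^*\}$ is optimal. Hence
\begin{equation}
\label{eq:optimal}
d_H=b^++\deg\sq^*+v_-(\bm k^*).
\end{equation}
Here $v_-(\bm k^*)=\sum_{p_j<0}\phi(p_j,i_j)$. By \eqref{eq:unimodal}, we may choose $\sq^*$ among the cells with all $s_j\in\{i_j,i_j-p_j\}$. For such a cell, the formula $\phi(p,i)=((2i-p)^2-p)/4p$ for $0\le i<p$ gives
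\[
b^++\deg\sq=\sum_{p_j>0}\phi(p_j,i_j)-2h_{\L_+}(\bm s).
\]
This proves \eqref{eq:split}.

\subsection{Removing the higher differentials}

The differential $D$ is conjugate to $\partial$, although the conjugation need not preserve the condition \eqref{eq:support}.

\begin{lemma}
\label{lem:gauge}
There is a linear map $g=\mathrm{id}+g_2+g_4+\cdots$ on chains such that $Dg=g\partial$, where $g_r$ sends each cell to a sum of faces of codimension $r$.
\end{lemma}

\begin{proof}
We first construct a cochain $\eta=\eta_0+\eta_2+\cdots$ on $\R^n$ such that $\eta_0=1$ on every vertex and $\eta D=0$. Suppose that $\eta'=\eta_0+\dots+\eta_{2r-2}$ has been chosen so that $\eta'D$ vanishes in dimensions below $2r+1$. Let $\theta$ be the part of $\eta'D$ in dimension $2r+1$. Evaluating $\eta'D^2=0$ on a $(2r+2)$-cell gives $\theta\partial=0$. Since $\R^n$ is contractible, $\theta=\eta_{2r}\partial$ for some $\eta_{2r}$. This completes the inductive step.

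Next we define $g$ by induction on dimension, so that $Dg=g\partial$ and $\eta g=\eta_0$. On vertices, $g$ is the identity. Let $\sq$ have dimension $r\ge1$. The chain $y=D\sq+g\partial\sq$ is a $D$-cycle in the closed cell. It has components only in dimensions $r-3,r-5,\dots$, and $\eta(y)=\eta_0(\partial\sq)=0$.

The closed cell is contractible, so we can cancel the components of $y$ of positive dimension one at a time, starting from the top, by adding $D$-boundaries. What remains is a $0$-chain on which $\eta$ vanishes, and this is a boundary too. Thus $y=Dz$ for a chain $z$ in the closed cell, with components in dimensions $r-2,r-4,\dots$. If $r$ is even, add a vertex to $z$ if necessary to arrange that $\eta(\sq+z)=0$. Now put $g\sq=\sq+z$.
\end{proof}

The inverse of $g$ has the same form as $g$, and both preserve admissibility. For an admissible $D$-cycle $\zeta$, the chain $(g^{-1}\zeta)_{b^+}$ is a $\partial$-cycle. We set
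\[
\pi(\zeta)=(g^{-1}\zeta)_{b^+}\cdot V_- .
\]

\begin{lemma}
\label{lem:pi}
A homogeneous cycle $\zeta$ is non-torsion if and only if $\pi(\zeta)=1$. In particular, $d\equiv d_H\pmod 2$.
\end{lemma}

\begin{proof}
The functional $\pi$ vanishes on $D$ of admissible chains, and $\pi(g\gamma)=1$ for every essential cycle $\gamma$. The claim follows because $HF^-$ of a rational homology sphere has rank one in each $\spinc$-structure.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Write $b=b^+$ and $d=d(S^3_\Lambda(\L),\mft)$.

Let $\gamma$ be an essential cycle all of whose cells have degree at least $d_H-b$. The same inequality holds for the cells of $g\gamma$, since they are faces of cells of $\gamma$. If $b>0$, delete the $0$-dimensional part of $g\gamma$. This changes neither $D(g\gamma)=0$ nor $\pi(g\gamma)=1$. All remaining cells have dimension at least $b-2e(b)$. By \eqref{eq:support}, we have found a non-torsion cycle of degree $d_H-2e(b)$. This proves the lower bound.

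Conversely, let $\zeta$ be a non-torsion cycle of degree $d$. The equation $D\zeta=0$ gives $\partial\zeta_n=0$, so $\zeta_n$ is either $0$ or $[\R^n]$. If $b^->0$, then $[\R^n]$ is not admissible, and so $\zeta_n=0$. Hence the essential cycle $(g^{-1}\zeta)_b$ consists of faces of cells of the chains $\zeta_{b+2r}$ with $0\le r\le e(b^-)$. By \eqref{eq:support}, these faces have degree at least $d-b-2e(b^-)$. Therefore $d_H\ge d-2e(b^-)$. \qed

\begin{example}
\label{ex:borromean}
The Borromean rings form an L--space link \cite{LiuY}. Their $(-1,-1,-1)$-surgery is the Poincar\'e sphere with $d=2$. Let $\L$ be the $n$-component split union of $\lfloor n/3\rfloor$ copies of the Borromean rings and some unknots, and let all $p_j=-1$. Then $d_H=0$ and $d=2\lfloor n/3\rfloor$. This equals $2e(n)$ for $n=3,4,6$.
\end{example}

\section{Links with three components}
\label{sec:three}

In this section $\L$ is a three-component L--space link, so $D=\partial+D_3$. If $\Lambda$ is indefinite, then $d=d_H$ by Theorem \ref{thm:bound}. It remains to treat definite framings.

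\subsection{Negative definite framings}

Here $t=d_H$ is the largest degree of any cell, and $d\in\{t,t+2\}$. By \eqref{eq:support} and \eqref{eq:growth}, a non-torsion cycle $\zeta$ of degree $t+2$ is a finite sum of $2$-cells of degree $t$ with $\partial\zeta=0$. Suppose that such a cycle exists.

Then $\zeta=\partial\beta$ for a finite nonzero $3$-chain $\beta$. Hence $\zeta$ contains a square parallel to each coordinate plane. All four vertices of such a square have degree $t$. The mixed second difference of $v$ in the directions $i,j$ is $2\,lk(L_i,L_j)$, so all linking numbers vanish.

Consequently $v$ is a sum of strictly concave functions of one variable, and its maxima lie in a single closed cube. It follows that $\beta$ is this cube, that $v=t$ at all its vertices, and that the vector \eqref{eq:cell} attached to it is $\bm0$. In particular $\bm i=\bm0$. The faces of $\beta$ have degrees $t-2h_{L_i\cup L_j}(0,0)$, so $\L$ is Brunnian.

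Conversely, suppose that $\L$ is Brunnian and $\bm i=\bm 0$. Let $\beta$ be the cube with $\bm s=\bm0$. Then $\partial\beta$ is a cycle of degree $t+2$, and by the above it is the only candidate for $\zeta$. Since $\partial\beta=D\beta+D_3\beta$, the number $\pi(\partial\beta)$ counts the vertices of $D_3\beta$ modulo $2$.

Identifying opposite faces of $\beta$ yields the cellular model of $Z(\L)$. In this model $\partial=0$, and $D_3$ sends the $3$-cell to $\pi(\partial\beta)$ times the vertex. By Theorems \ref{thm:MO} and \ref{thm:lidman}, $\pi(\partial\beta)=1$ if and only if $\mu_{123}$ is odd. This proves Theorem \ref{thm:three} for negative definite $\Lambda$.

\subsection{Positive definite framings}

Now $t=d_H-3$ is the smallest degree of any cell, and $d\in\{d_H-2,d_H\}$.

\begin{definition}
A \emph{peak of height} $m\ge1$ is a vertex $u$ of degree $t+2m$ all of whose six edges have degree $t$. We let $\omega(u)\in\{0,1\}$ be the coefficient of $u$ in $D_3[\R^3]$.
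\end{definition}

\begin{lemma}
\label{lem:peaks}
We have $d=d_H-2$ if and only if $\omega(u)=1$ for some peak $u$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph formed by the vertices and edges of degree at least $t+2$. The $0$-chain $D_3[\R^3]$ lies in $\Gamma$. A non-torsion cycle of degree $d_H$ is the same as a chain $[\R^3]+\zeta_1$, where $\zeta_1$ lies in $\Gamma$ and $\partial\zeta_1=D_3[\R^3]$. Infinite chains are allowed. So such a cycle exists if and only if each finite component of $\Gamma$ contains an even number of vertices of $D_3[\R^3]$.

By \eqref{eq:unimodal}, the degrees of the edges along a coordinate line first weakly decrease and then weakly increase. So the edges of degree $t$ on that line are consecutive. Every edge of $\Gamma$ therefore lies on a ray contained in $\Gamma$. Thus the finite components of $\Gamma$ are its isolated vertices, which are exactly the peaks.
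\end{proof}

Move a given vertex $u$ to the origin, so that $\deg u=(K^2-15)/4$. By \eqref{eq:H}, the two edges at $u$ in direction $j$ have degrees
\begin{equation}
\label{eq:edges}
\deg u-2H_{L_j}\Big(\frac{p_j\pm K_j}2\Big).
\end{equation}
Hence the equations in Theorem \ref{thm:three}(b) say precisely that $u$ is a peak of height $m$. The theorem now follows from Lemma \ref{lem:peaks} and the next statement.

\begin{proposition}
\label{prop:parity}
If $u$ is a peak of height $m$, then $\omega(u)\equiv m\pmod 2$.
\end{proposition}

There are only finitely many peaks, and they do not depend on the Heegaard data. It is enough to prove the proposition for one choice of data, which we make in section \ref{subsec:realize}.

\subsection{The star of a peak}
\label{subsec:star}

Let $u$ be a peak of height $m$ at the origin, and write $\omega=\omega(u)$. Let $Q$ be the quotient of $\C(v)$ spanned by the $27$ cells containing $u$. Each of the $26$ cells other than $u$ contains an edge of degree $t$, and so has degree $t$ itself.

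These $26$ cells form the chain complex of an octahedral two-sphere, shifted up by one dimension. After cancellation, $Q$ has three generators: the sum $\alpha$ of the eight cubes, an edge $\varepsilon$, and $u$. Their degrees are $t+3$, $t+1$ and $t+2m$, and
\[
D\alpha=\omega\,U^{m-1}u,\qquad D\varepsilon=U^mu .
\]
Writing the degree of a generator as a subscript, we obtain
\begin{equation}
\label{eq:starhom}
H_*(Q)\cong\F[U]_{(t+3-2\omega)}\oplus\big(\F[U]/U^{m-\omega}\big)_{(t+2m)}.
\end{equation}

We next replace $Q$ by a symmetric star. The framing $\Lambda'=\Lambda+\mathrm{diag}(|K_1|,|K_2|,|K_3|)$ has even diagonal entries, because $K$ is characteristic. Put $v'(\bm k)=v(\bm0)+\bm k^T\Lambda'\bm k$, and let $Q'$ be the quotient of $\C(v')$ spanned by the cells containing the origin.

\begin{lemma}
\label{lem:symmetric}
The graded modules $H_*(Q)$ and $H_*(Q')$ are isomorphic.
\end{lemma}

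\begin{proof}
Lemma \ref{lem:compare}, with $c_j(k)=\frac12(|K_j|k^2-K_jk)$, gives a chain map $Q\to Q'$. It is the identity on the origin, and it is injective on the homology of each cell. Hence the other $26$ cells of $Q'$ have degree at least $t$.

On the other hand, both edges of $Q'$ in direction $j$ have degree $\deg u-2H_{L_j}((p_j+|K_j|)/2)$. This is one of the two numbers \eqref{eq:edges}, so it equals $t$. Therefore all $26$ cells of $Q'$ have degree exactly $t$, and the map is a quasi-isomorphism on each cell.
\end{proof}

\subsection{Realizing the star}
\label{subsec:realize}

Let $\widetilde\L$ be obtained from $\L$ by adding $N$ small meridians $M_{j1},\dots,M_{jN}$ to each component $L_j$, with $lk(L_j,M_{ja})=1$. Frame $\L$ by $\Lambda'$ and each meridian by $-2$. Let $Y$ be the surgered manifold and $W$ the trace of the surgery. All framings are even, so $W$ is spin. Let $\mfs$ be the induced spin structure on $Y$.

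The intersection form of $W$ is rationally equivalent to $(\Lambda'+\frac N2\mathrm{Id})\oplus(-2)^{3N}$. So $Y$ is a rational homology sphere, and $\sigma(W)=3-3N$.

We take $N$ large enough that the next lemma applies to all peaks at once. We then fix Heegaard data for $\widetilde\L$ and use their restriction for $\L$.

\begin{lemma}
\label{lem:realize}
For large $N$ we have $HF^-(Y,\mfs)\cong H_*(Q')$, where the grading of $Q'$ is shifted so that the origin has degree $-\sigma(W)/4-3$.
\end{lemma}

\begin{proof}
Let $\widetilde\C$ be the surgery complex of $(Y,\mfs)$ with $K=0$. Its origin has degree
\[
\tfrac14\big(-2(3+3N)-3\sigma(W)\big)=-\sigma(W)/4-3.
\]
Denote cells by their centers $(\bm x,\bm y)$, where $x_j$ corresponds to $L_j$ and $y_{ja}$ to $M_{ja}$. The entries of the vector \eqref{eq:cell} are
\[
s_j=(\Lambda'\bm x)_j+\sum_ay_{ja},\qquad s_{ja}=x_j-2y_{ja}.
\]

In a sublink of $\widetilde\L$, the meridian $M_{ja}$ is either a split unknot or the free component of a Hopf summand. By the K\"unneth formula and the computation for the Hopf link \cite{OS:links}, its Alexander grading is supported in $\{0\}$ or in $\{\pm\frac12\}$, respectively. Hence
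\begin{equation}
\label{eq:meridian}
\Phi^{\pm M_{ja}}\text{ is a quasi-isomorphism whenever }\pm s_{ja}\ge0 .
\end{equation}

\emph{Step 1.} Let $S\subset\widetilde\C$ be the subcomplex spanned by the cells all of whose vertices satisfy $|x_j-2y_{ja}|\le1$ for all $j$ and $a$. We claim that its inclusion is a quasi-isomorphism. Filtering by the dimension of the cell $\bm x$, it suffices to check this for each fixed $\bm x$.

The part $S_{\bm x}$ of $S$ over $\bm x$ is a closed box in the $\bm y$-directions. Its $ja$-th factor is a unit interval if $x_j$ is an odd integer, and a point otherwise. By \eqref{eq:meridian}, an edge in direction $ja$ outside this factor maps quasi-isomorphically to its farther endpoint. So enlarging the box by one step in one direction adds an acyclic mapping cone. By \eqref{eq:growth}, only finitely many cells over $\bm x$ contribute to any given degree. This proves the claim.

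The edges of the box $S_{\bm x}$ have $s_{ja}=0$, so they map quasi-isomorphically to both endpoints. Therefore the inclusion of any vertex of this box into $S_{\bm x}$ is a quasi-isomorphism.

\emph{Step 2.} Let $r\ge1$ be an integer. Suppose that $x_j=r+\frac12$ and that $|x_i|\le r+\frac12$ for all $i$. On $S_{\bm x}$ we have $y_{ja}=\lceil r/2\rceil$, and so $s_j\ge(N/2-C)r$ for a constant $C$ depending only on $\Lambda'$.

The vertices of the box $S_{\bm x}$ carry complexes of sublinks of $\L$. For large $N$, property (S1) for $\L$ and the last sentence of Step 1 show that the differential induces a quasi-isomorphism $S_{\bm x}\to S_{\bm x-\bm e_j/2}$. In the same way, $S_{\bm x}\to S_{\bm x+\bm e_j/2}$ is a quasi-isomorphism when $x_j=-r-\frac12$.

Let $S^r$ be the quotient of $S$ spanned by the cells with $|x_j|<r$ for all $j$. The projection $S^{r+1}\to S^r$ factors into three projections, the $j$-th of which discards the remaining cells with $|x_j|\in\{r,r+\frac12\}$. The kernel of each is a mapping cone, and is acyclic by the previous paragraph. So all the maps $S^{r+1}\to S^r$ are surjective quasi-isomorphisms. Since $S=\varprojlim S^r$, the projection $S\to S^1$ is a quasi-isomorphism.

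Finally, all cells of $S^1$ have $\bm y=\bm0$, so $S^1=Q'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:parity}}

\begin{lemma}
\label{lem:rokhlin}
Let $(Y,\mfs)$ be a spin rational homology sphere bounding a spin manifold $W$. Suppose that $HF^-(Y,\mfs)\cong\F[U]_{(\delta)}\oplus T$, where $T$ is either zero or a cyclic torsion module whose lowest nonzero degree is $\delta-1$ or $\delta+3$. Then $\delta\equiv-\sigma(W)/4\pmod4$.
\end{lemma}

\begin{proof}
Take $X$, $a$ and $c$ from Theorem \ref{thm:swf}, and write $H^q=\widetilde H^q_{S^1}(X)$. Let $\xi\in H^{q_0}$ generate the free part, so that $q_0=c-\delta$. The hypothesis implies that every $H^q$ has dimension at most one, that $H^{q_0-2}=H^{q_0+3}=0$, and that $U$ is injective on $H^{q_0-1}$.

Consider the Serre spectral sequence of the extension $S^1\to\Pin\to\Z/2$, which converges to $\widetilde H^*_{\Pin}(X)$. The group $\Z/2$ acts trivially on each $H^q$, so $E_2=\F[w]\otimes H^*$ with $w$ of degree one. This is a module over the corresponding spectral sequence of a point. There $d_2U=0$ and $d_3U=w^3$, because $w^3=0$ in $H^*(B\Pin)$.

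For the fixed set $S^a$ we have $E_2=E_3=\F[w,U]\theta$, where $\theta$ has degree $a$, and
\[
d_3(U^k\theta)=k\,w^3U^{k-1}\theta .
\]
By the localization theorem, $\xi$ restricts to $U^k\theta$, where $q_0=a+2k$. We claim that $k$ is even.

Suppose first that $d_2\xi=0$. Then $d_3\xi=0$, since $H^{q_0-2}=0$. Restricting to $S^a$ shows that $k$ is even.

Suppose next that $d_2\xi\neq0$. Since $U$ is injective on $H^{q_0-1}$, we have $d_2(w^pU\xi)\ne0$ for all $p\ge0$. Hence $E_3^{*,q_0+2}=0$. Also $d_2(U^2\xi)=0$, since $H^{q_0+3}=0$. So $U^2\xi$ survives to $E_3$, and $d_3(U^2\xi)\in E_3^{3,q_0+2}=0$. Restricting to $S^a$ shows that $k+2$ is even.

In both cases $\delta=c-a-2k\equiv-\sigma(W)/4\pmod 4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parity}]
By Lemmas \ref{lem:symmetric} and \ref{lem:realize}, $HF^-(Y,\mfs)$ is the module \eqref{eq:starhom}, shifted so that $t+2m$ becomes $-\sigma(W)/4-3$. Its free part is therefore generated in degree
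\[
\delta=-\sigma(W)/4-2(m+\omega).
\]
If its torsion part is nonzero, the lowest degree of that part is $\delta-1$ when $\omega=0$, and $\delta+3$ when $\omega=1$. Lemma \ref{lem:rokhlin} now shows that $m+\omega$ is even.
\end{proof}

This completes the proof of Theorem \ref{thm:three}.

\begin{proof}[Proof of Corollary \ref{cor:split}]
Suppose that $K$ and $m$ satisfy the equations in Theorem \ref{thm:three}(b), and put $a^\pm=(p_j\pm K_j)/2$. If $a^+<0$, then $a^->-a^+$, and \eqref{eq:H} gives $H_{L_j}(a^+)>H_{L_j}(-a^+)\ge H_{L_j}(a^-)$. This is a contradiction, and $a^-<0$ is excluded in the same way.

So $\{a^+,a^-\}=\{i_j,p_j-i_j\}$ for each $j$. Hence $(K^2-3)/4=\sum_j\phi(p_j,i_j)$, and $m$ is the maximum in \eqref{eq:split}. The converse follows by taking $K_j=2i_j-p_j$.
\end{proof}

\section{Even triple linking numbers}
\label{sec:even}

\begin{proof}[Proof of Theorem \ref{thm:even}]
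We keep the notation of \eqref{eq:optimal}. Put $P=\{j:p_j>0\}$, and let $\bm s^*$ be the vector attached to $\sq^*$.

(a) For $P'\subset P$, consider the complex
\[
Z_{P'}=\bigoplus_{J\cap P=\varnothing}\A^-\big(\L_{P'\cup J},(\bm s^*|_{P'},\bm0)\big),
\]
with differential $\sum_{\vec N\subset\L_-}\Phi^{\vec N}$. Thus $Z_\varnothing=Z(\L_-)$. For $j\in P'$, the sum $\sum_{\vec N\subset\L_-}\Phi^{+L_j\cup\vec N}$ is a chain map $Z_{P'}\to Z_{P'\setminus\{j\}}$. By (S1), it is a quasi-isomorphism after inverting $U$.

By Theorem \ref{thm:lidman}, it follows that $H_*(Z_P)$ has rank $2^{b^-}$. This is also the number of generators of the cellular model of $Z_P$, so the differential of that model vanishes. Hence $H_*(Z_P)$ is free, with a basis $z_J$ indexed by the sets $J$.

Project $\C(v)$ onto the quotient spanned by the cells in $\sq^*\times\R^{b^-}$ whose first factor is $\sq^*$. Apply Lemma \ref{lem:compare} to replace $v_-$ by its maximum value $v_-(\bm k^*)$, and then sum over translates in the $\R^{b^-}$-directions. By \eqref{eq:growth}, this sum is finite in each degree. We obtain a degree-preserving chain map $F\colon\C(v)\to Z_P$, where $z_\varnothing$ has degree $d_H$ by \eqref{eq:optimal}.

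The non-torsion cycle $g([\R^{b^+}]\times\{\bm k^*\})$ maps to a nonzero multiple of $z_\varnothing$. The source of $F_*$ has rank one, and $z_\varnothing$ is a basis element of the target. So every homogeneous non-torsion class maps to $U^rz_\varnothing$ for some $r\ge0$. Therefore $d\le d_H$.

(b) By Theorem \ref{thm:lidman}, the cellular model of $Z(\L_+)$ has zero differential. So $Z(\L_+)$ contains a cycle whose component in $\A^-(\L_+,\bm0)$ generates the homology of that complex.

Let $v_0$ be the constant function on $\Z^{b^+}$ with value $\min v_+$. Placing our cycle on all translates gives a cycle in $\C(v_0)$. Lemma \ref{lem:compare} carries it to $\C(v_+)$, which is the subcomplex of $\C(v)$ over $\R^{b^+}\times\{\bm k^*\}$.

In the cellular model, the top component of the resulting cycle is the essential cycle $[\R^{b^+}]\times\{\bm k^*\}$. By Lemma \ref{lem:pi}, the cycle is non-torsion. Its degree is
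\[
\min v_++b^+-2h_{\L_+}(\bm0)+v_-(\bm k^*)=\sum_j\phi(p_j,i_j)-2h_{\L_+}(\bm 0).
\]
When $i_j=0$ for all $j\in P$, this equals $d_H$.

The last assertion follows from (a) and (b).
\end{proof}

\section{Beyond L--space links}
\label{sec:beyond}

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
For each $n$-cell, choose a homogeneous cycle $z_\sq\in\A_\sq$ generating a free summand of its homology. Replacing these complexes $\A_\sq$ by $\F[U]z_\sq$ gives a subcomplex $\C'\subset\C(v)$.

The homology of $\C(v)/\C'$ is the product of the torsion submodules of the $H_*(\A_\sq)$. By (S1) and the hypothesis on sublinks, only finitely many of these are nonzero. So $\C'\to\C(v)$ is a quasi-isomorphism after inverting $U$. Every cell of $\C'$ has homology $\F[U]$, so sections \ref{subsec:model} and \ref{sec:d} apply to $\C'$. This gives the lower bound.

If $\zeta$ is a non-torsion cycle of $\C(v)$, then some $U^r\zeta$ is homologous to a non-torsion cycle of $\C'$. The top component of that cycle is $[\R^n]$. Hence $\zeta$ projects to a non-torsion class in $H_*(\A_\sq)$ for every $n$-cell $\sq$. This gives the upper bound. The two bounds agree when $n=2$.

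Now let $\L$ be Brunnian. We construct a cycle $[\R^n]+\zeta_{n-2}+\zeta_{n-4}+\cdots$ of degree $d_H$ in the cellular model of $\C'$. Suppose that the terms of dimension greater than $n-2r$ have been chosen, so that $D$ of their sum vanishes in dimensions greater than $n-2r-1$. Its component in dimension $n-2r-1$ is then a $\partial$-cycle of degree $d_H-1$. We need this cycle to be $\partial$ of an $(n-2r)$-chain of degree $d_H$.

That condition involves only cells of dimension less than $n$, and these have the same degrees as for the unlink. For positive surgery on the unknot, the $\partial$-complex is homotopy equivalent to a single edge, since each of the other edges cancels its endpoint nearer to that one. The $\partial$-complex of the unlink is the completed tensor product of $n$ such complexes. So it has no homology in dimensions below $n$, and $\zeta_{n-2r}$ exists.

The resulting cycle is non-torsion by Lemma \ref{lem:pi}, and so $d=d_H$.
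\end{proof}

Some hypothesis on the components is necessary, even for $n=2$.

\begin{example}
\label{ex:fail}
Let $\mathcal W$ be the Whitehead link, with the chirality for which $S^3_{1,r}(\mathcal W)=S^3_r(T)$, where $T$ is the right-handed trefoil. A Rolfsen twist along the second component produces a link $\mathcal J=J_1\cup J_2$ such that
\[
S^3_{1,r}(\mathcal J)=S^3_{1,\,r/(1-r)}(\mathcal W)=S^3_{r/(1-r)}(T).
\]
Here $J_1$ is the figure eight knot and $J_2$ is an unknot. Let $\L$ be obtained from $\mathcal J$ by replacing $J_2$ with its $(2,1)$-cable, which is again an unknot. The linking number of $\L$ is zero. By the description of surgeries on cables in \cite{Gordon},
\[
S^3_{1,3}(\L)=S^3_{1,3/4}(\mathcal J)=S^3_3(T),\qquad
S^3_{1,2}(\L)=S^3_{1,1/2}(\mathcal J)\,\#\,\mathbb{RP}^3=S^3_1(T)\,\#\,\mathbb{RP}^3 .
\]

Suppose that $d=d_H$ for both surgeries. The $\spinc$-structure $(0,1)$ on $S^3_{1,3}(\L)$ is not self-conjugate, so its $d$-invariant is $\phi(3,1)$ by \cite{NiWu}. Then \eqref{eq:split} gives $h(0,1)=0$. By symmetry and monotonicity, $h(s_1,\pm1)=0$ for all $s_1$.

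Applying \eqref{eq:split} again, we find that $S^3_{1,2}(\L)$ has $d$-invariant $\phi(2,1)=-\frac14$ in the $\spinc$-structure $(0,1)$. But the two $d$-invariants of $S^3_1(T)\#\mathbb{RP}^3$ are $-2\pm\frac14$. So the formula fails for at least one of these two positive surgeries on $\L$.
\end{example}

\end{document}
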